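\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\p}{\partial_\infty}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Planarity of boundaries of CAT(0) groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Schreve and Stark found a group with two CAT(0) boundaries, exactly one of which contains a nonplanar graph. They asked whether a group can have both a planar and a nonplanar boundary. We give two locally CAT(0) metrics on one complex such that the first boundary contains every finite graph and the second contains only the planar ones. We then answer their question in the negative: planarity of the visual boundary is a quasi-isometry invariant of CAT(0) groups.

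\medskip
\noindent\textbf{AMS classification numbers.} Primary: 20F65. Secondary: 20F67, 57M07, 54F15.
\end{abstract}

\section{Introduction}

The boundary of a hyperbolic group depends only on the quasi-isometry type of the group. When a group acts geometrically on a proper CAT(0) space $X$, the visual boundary $\p X$ may depend on $X$. The first example is due to Croke and Kleiner \cite{CK}, and their group has uncountably many boundaries \cite{Wi}. Some features do survive a change of space, including the dimension \cite{BM,GO} and, for groups with isolated flats, the homeomorphism type \cite{HK}.

Schreve and Stark \cite{SS} proved that containing a nonplanar graph is not such a feature. They put two locally CAT(0) metrics on one complex so that one boundary contains $K_{3,3}$ and the other contains no nonplanar graph. Our first result replaces $K_{3,3}$ by all finite graphs at once.

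\begin{theorem}\label{t:graphs}
There are homeomorphic compact locally CAT(0) complexes $W$ and $W'$ such that every finite graph embeds in $\p\wt W$, while a finite graph embeds in $\p\wt W'$ if and only if it is planar.
\end{theorem}

Call a space \emph{planar} if it embeds in $S^2$. Both boundaries in \cite{SS} are nonplanar, and one would most like to make the second boundary planar. Whether a group can have a planar and a nonplanar boundary is \cite[Question 1.4]{SS}. A conjecture recorded by Dani, Haulmark and Walsh \cite{DHW} predicts that it cannot, and Banerjee and Schreve \cite{BS} describe the problem as open. Our main result settles it.

\begin{theorem}\label{t:main}
Suppose that quasi-isometric groups $G$ and $G'$ act geometrically on proper CAT(0) spaces $X$ and $X'$. If $\p X$ is planar, then so is $\p X'$.
\end{theorem}

In particular, neither Theorem \ref{t:graphs} nor the theorem of Schreve and Stark has a version in which the second boundary is planar. We make no assumption on torsion, ends or local connectivity, and the action on $\p X$ need not extend to $S^2$. The proof rests on the following description of the groups involved.

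\begin{theorem}\label{t:structure}
Suppose a one-ended group $G$ acts geometrically on a proper CAT(0) space whose boundary is homeomorphic to a proper subset of $S^2$. Then $G$ is hyperbolic relative to a finite collection of subgroups, possibly empty or equal to $\{G\}$. Each of them is virtually $\Z^2$, or acts cocompactly on a tree with vertex stabilizers virtually $(\text{nonabelian free})\times\Z$ and edge stabilizers virtually $\Z^2$.
\end{theorem}

Thus such a group is hyperbolic or contains $\Z^2$. Kapovich and Kleiner \cite{KK} proved this alternative for CAT(0) Poincar\'e duality groups of dimension three, whose boundary is all of $S^2$. We follow them in studying how boundaries of flats separate the sphere. Given Theorem \ref{t:structure}, we model each parabolic subgroup on a $3$-manifold. This puts its limit set in $\p X'$ inside a $2$-sphere, and we assemble these spheres along a tree.

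Schreve and Stark also ask whether a CAT(0) group with planar boundary is virtually a $3$-manifold group. We do not answer this. It is closely tied to Cannon's conjecture, for which a proof has recently been announced \cite{OAI}; our arguments do not use that conjecture.

Section \ref{s:example} constructs the example and gives a criterion for planarity. Section \ref{s:graphs} proves Theorem \ref{t:graphs}. Sections \ref{s:flats} and \ref{s:relhyp} prove Theorem \ref{t:structure}. Section \ref{s:models} builds the $3$-manifolds, and Section \ref{s:invariance} proves Theorem \ref{t:main}.

\section{Main example}\label{s:example}

Let $N$ be the figure-eight knot complement with an open horoball neighborhood of the cusp removed. Its path metric is locally CAT(0), and its boundary is a locally convex flat torus \cite[II.11]{BH}. This torus is rectangular, say with sides $\ell$ and $h$. Let $\Sigma$ be a hyperbolic pair of pants whose boundary geodesics $\gamma_0,\gamma_1,\gamma_2$ have length $\ell$, with $\gamma_0\gamma_1\gamma_2=1$ in $\pi_1\Sigma$. For $t\in\R$ let $\chi_t\colon\pi_1\Sigma\to\R$ send them to $0,t,-t$. As in \cite{BR,SS}, let $\pi_1\Sigma\times\Z$ act on $\wt\Sigma\times\R$ by
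\[
(g,n)(x,s)=(gx,\ s+\chi_t(g)+nh).
\]
The quotient is homeomorphic to $\Sigma\times S^1$. Form $W_t$ by attaching to it:
\begin{itemize}
\item the manifold $N$, by an isometry onto the torus over $\gamma_0$;
\item three closed hyperbolic surfaces of genus two, each along a separating geodesic of the appropriate length, to closed geodesics representing $\gamma_1$ and $\gamma_2$ and to an interior fiber.
\end{itemize}
The gluings are along locally convex subspaces, so $W_t$ is locally CAT(0). Its homeomorphism type does not depend on $t$. Following \cite{SS}, we call $W_0$ \emph{right-angled}.

\subsection{Structure of the boundary}\label{ss:boundary}

We describe the boundary in a generality that also serves for Theorem \ref{t:main}. Let a one-ended group $G$ act geometrically on a proper CAT(0) space $X$, with basepoint $x_0$ and boundary $Z$. Suppose $G$ is hyperbolic relative to finitely many one-ended subgroups, with Bowditch boundary $Q$. For a parabolic point $q\in Q$, let $P_q$ be its stabilizer and $\Lambda_q\subset Z$ the limit set of $P_q$. We use the following facts; the first and third hold without one-endedness.

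\begin{enumerate}
\item[(R1)] There is an equivariant quotient map $\varphi\colon Z\to Q$ with $\varphi^{-1}(q)=\Lambda_q$ for parabolic $q$, whose other fibers are points \cite{Tr}.
\item[(R2)] The space $Q$ is a Peano continuum whose cut points are parabolic. Its \emph{pieces}, the maximal nondegenerate subcontinua not separated by a cut point, are Peano continua without cut points. Joining each parabolic point to the pieces that contain it gives a countable tree $\mathcal T$. See \cite{Bo} and \cite[Theorems 1.1 and 1.2]{DH}; we have added the parabolic points that are not cut points as leaves.
\item[(R3)] The group $P_q$ is undistorted and its orbit $P_qx_0$ is quasiconvex. There is $R$ such that every geodesic from a point $x$ to this orbit passes within $R$ of each orbit point nearest to $x$ \cite{DS,Si}.
\end{enumerate}

Each $\Lambda_q$ is connected since $P_q$ is one-ended. Hence preimages of connected sets under $\varphi$ are connected. For a piece $A$, let $r_A\colon Q\to A$ be the retraction collapsing each component of $Q-A$ to its unique frontier point. These retractions separate the points of $Q$, and the sets $r_A^{-1}(A-q)$ with $A\ni q$ are the components of $Q-q$. Put
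\[
\Omega_{q,A}=(r_A\varphi)^{-1}(A-q).
\]
These are the components of $Z-\Lambda_q$.

The group $P_q$ acts properly and cocompactly on $Q-q$. Choose a compact set $K_q$ whose translates cover $Q-q$, and set $\tau_q(y)=gx_0$ for some $g\in P_q$ with $y\in gK_q$. Up to bounded error, $\tau_q$ is independent of the choices and equivariant. Define
\[
Z_q=\Lambda_q\sqcup\bigsqcup_{A\ni q}(A-q),
\]
where a sequence $y_n$ in the second term converges to $\xi\in\Lambda_q$ when $\tau_q(y_n)\to\xi$. This is a compact metrizable space. Let $e_q\colon Z\to Z_q$ be the identity on $\Lambda_q$ and $r_A\varphi$ on $\Omega_{q,A}$.

\begin{lemma}\label{l:shadow}
Suppose $\xi_n\in Z-\Lambda_q$ and $\varphi(\xi_n)\to q$. Then $\xi_n\to\xi$ if and only if $\tau_q\varphi(\xi_n)\to\xi$. Consequently $e_q$ is continuous.
\end{lemma}

\begin{proof}
The rays from $x_0$ to $\varphi^{-1}(K_q)$ have uniformly bounded nearest point projection to $P_qx_0$. Otherwise, by (R3), they would pass close to arbitrarily distant orbit points, and the compact set $\varphi^{-1}(K_q)$ would meet $\Lambda_q$. By (R3) again, all rays from $P_qx_0$ to $\varphi^{-1}(K_q)$ meet a fixed ball. Translating, the ray from $x_0$ to $\xi_n$ passes uniformly close to $\tau_q\varphi(\xi_n)$, which tends to infinity. This proves the first assertion. The retraction $Q-q\to\bigsqcup(A-q)$ is continuous and equivariant, so it changes $\tau_q$ by a bounded amount. The second assertion follows.
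\end{proof}

\subsection{A criterion for planarity}

The next lemma uses an infinite connected sum, as in the theory of trees of manifolds \cite{Sw}.

\begin{lemma}\label{l:criterion}
Let $K\subset Z$ be compact. Suppose each piece $A$ is embedded in a $2$-sphere $S_A$, and each $e_q(K)$ is embedded in a $2$-sphere $S_q$. Suppose that for each $q$ there are open embeddings $\psi_{q,A}\colon S_A-q\to S_q$, for $A\ni q$, with disjoint images $U_{q,A}$, such that
\[
e_q(K)\cap U_{q,A}=e_q(K)\cap(A-q)
\]
and $\psi_{q,A}$ is the identity on this set. Then $K$ is planar.
\end{lemma}

\begin{proof}
Let $c_{q,A}\colon S_q\to S_A$ be $\psi_{q,A}^{-1}$ on $U_{q,A}$ and send everything else to $q$. For a subtree $\mathcal S\subset\mathcal T$ put
\[
S_{\mathcal S}=\Big\{(x_v)\in\prod_{v\in\mathcal S}S_v : c_{q,A}(x_q)=x_A\text{ for every edge }(q,A)\text{ of }\mathcal S\Big\}.
\]
The maps $e_q$ and $r_A\varphi$ define a continuous injection $K\to S_{\mathcal T}$. We show that $S_{\mathcal T}$ is a sphere.

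Exhaust $\mathcal T$ by finite subtrees, adding one vertex at a time. Adding a piece does not change $S_{\mathcal S}$. Suppose we add a point $q$ adjacent to $A\in\mathcal S$. If $x_A$ is not one of the finitely many neighbors of $A$ in $\mathcal S$, then it determines all other coordinates, because the sets $U_{q',A'}$ in each $S_{q'}$ are disjoint. So we may regard a small closed disc $\Delta\subset S_A$ about $q$ as a disc in $S_{\mathcal S}$. The new space is obtained by replacing $\Delta$ with $c_{q,A}^{-1}(\Delta)$, which is a closed disc by the Schoenflies theorem. It is therefore again a sphere. Since $\Delta$ can be arbitrarily small, its projection to $S_{\mathcal S}$ is a uniform limit of homeomorphisms. By Brown's theorem \cite{Br}, an inverse limit of spheres under such maps is a sphere.
\end{proof}

\section{Finite graphs in the boundary}\label{s:graphs}

Take $X=\wt W_t$. The group $G=\pi_1W_t$ is a tree of groups with center $\pi_1\Sigma\times\Z$ and seven leaves: $\pi_1N$ and six groups of one-holed tori. Each leaf is attached along its cusp subgroup. By \cite{Da}, $G$ is hyperbolic relative to the central vertex group, and the pieces are the Bowditch boundaries of conjugates of the leaves. They are $2$-spheres and circles.

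For a parabolic point $q$, let $B=\wt\Sigma\times\R$ be the lift of $\Sigma\times S^1$ stabilized by $P_q$. Then $\Lambda_q=\p B$ is the suspension of a Cantor set. Call the suspension points $a,b$ its \emph{poles} and the suspension arcs its \emph{longitudes}. Each $A-q$ is equivariantly homeomorphic to the plane or line in $B$ along which the corresponding leaf is attached. Two circles correspond to each line, and we move one of them equivariantly to a nearby parallel line. This identifies $Z_q$ with the closed subset of $B\cup\p B$ consisting of
\begin{itemize}
\item $\p B$ and the boundary planes over $\gamma_0$;
\item a discrete family of parallel lines, of slope $\pm t/\ell$, in each other boundary plane;
\item a discrete family of vertical lines in the interior of $B$.
\end{itemize}

For a lift $\wt N$ of $N$, the space $\p\wt N$ is a Sierpi\'nski carpet whose peripheral circles bound the boundary planes of $\wt N$ \cite{Ru2}. So every finite planar graph embeds in $\p\wt W_t$, for every $t$.

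\subsection{The right-angled case}

We use the horizontal circles of \cite{SS} to let two arcs pass each other at any peripheral circle of the carpet.

\begin{theorem}\label{t:all}
Every finite graph embeds in $\p\wt W_0$.
\end{theorem}

\begin{proof}
Fix $\wt N$, with piece $A_0=\varphi(\p\wt N)$. Let $C=\p\wt N\cap\Lambda_q$ be a peripheral circle, and let $B$ be as above. The circle $C$ contains the poles and the two ends $c,c'$ of a lift of $\gamma_0$, in the cyclic order $a,c,b,c'$.

For each $i$ there is a $\gamma_i$-equivariant map from the axis of $\gamma_i$ in $\wt\Sigma$ to $\Omega_{q,A}$, where $A$ is a piece attached over that axis. For $i=1,2$ use an open half of the boundary of the attached hyperbolic plane. For $i=0$ join a point to its $\gamma_0$-translate in the attached carpet, avoiding the peripheral circle in $\Lambda_q$, and iterate. Extend these maps $\pi_1\Sigma$-equivariantly to all boundary lines of $\wt\Sigma$, and send $\p\wt\Sigma$ to the equator of $\p B$. Since $t=0$, the orbits of $\pi_1\Sigma$ are horizontal, and Lemma \ref{l:shadow} shows that we get a continuous loop.

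Delete from this loop the line that maps to $\Omega_{q,A_0}$. What remains contains an arc from $c$ to $c'$. Half of the boundary of a hyperbolic plane attached along a vertical line gives an arc from $a$ to $b$, disjoint from the first. These arcs meet $\p\wt N$ only in their endpoints. They lie in $(r_{A_0}\varphi)^{-1}(q)$, so arcs belonging to different peripheral circles are disjoint.

Draw a given finite graph in $S^2$ with $n$ transverse double points, and remove a small open disc about each. This leaves a graph $\Gamma$ in a sphere with $n$ holes. Choose $n$ peripheral circles of $\p\wt N$ and collapse each of the others to a point. By Moore's theorem the quotient is a sphere with $n$ holes. Embed $\Gamma$ in it so that the four endpoints on each hole go to $a,c,b,c'$. By Baire's theorem, a generic homeomorphism fixing the boundary moves $\Gamma$ off the countably many collapsed points. Then $\Gamma$ lifts to $\p\wt N$, and the pairs of arcs above complete the embedding.
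\end{proof}

\subsection{No nonplanar graphs if $t\ne0$}

\begin{lemma}\label{l:paths}
If $t\ne0$, every path in $Z_q-\{a,b\}$ lies in a vertical line, a longitude, or the closure of a boundary plane of $B$.
\end{lemma}

\begin{proof}
Project $(B\cup\p B)-\{a,b\}$ to the closed disc $\wt\Sigma\cup\p\wt\Sigma$. The image of $Z_q-\{a,b\}$ consists of the boundary circle and isolated interior points. If the lemma fails for a path, its projection crosses infinitely many lifts of $\gamma_1$ from end to end, during time intervals with disjoint interiors. During each crossing the path stays in one slanted line, so it runs between the two ends of that line. These ends have latitudes $\pm\arctan(t/\ell)$. The two latitudes are disjoint compact subsets of $\p B$, which contradicts uniform continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:graphs}]
Take $W=W_0$ and $W'=W_t$ with $t\neq0$. It remains to show that a finite graph $\Gamma\subset\p\wt W_t$ is planar. Let $S_A=A$ if $A$ is a sphere, and let $S_A$ be a sphere with equator $A$ otherwise.

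Fix $q$. The space $\Gamma-\{a,b\}$ has finitely many path components. By Lemma \ref{l:paths}, $e_q(\Gamma)$ lies in a finite union of longitudes, closures of vertical lines and closures of boundary planes. Discarding longitudes contained in the latter, we have finitely many arcs and discs that meet pairwise in $\{a,b\}$. Embed their union in a sphere $S_q$.

If $A-q$ lies in this union, let $U_{q,A}$ be $A-q$ itself when this is a plane, and a thin open strip about it when it is a line. The inclusion of $A-q$ extends to a homeomorphism $S_A-q\to U_{q,A}$. For all other pieces at $q$, use small disjoint discs away from the union and the strips. Now Lemma \ref{l:criterion} applies.
\end{proof}

\section{Flats in spaces with planar boundary}\label{s:flats}

In Sections \ref{s:flats}--\ref{s:models}, $G$ acts geometrically on a proper CAT(0) space $X$, and $Z=\p X$ is a proper subset of $S^2$. The boundary of a cocompact CAT(0) space has nonzero \v Cech cohomology in its top dimension \cite{GO}. Hence $\dim Z\le1$. In particular, $Z$ is nowhere dense and $X$ contains no Euclidean $3$-space.

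A \emph{flat} is an isometrically embedded Euclidean plane. In these sections a \emph{circle} in $Z$ means the boundary of a flat. Its \emph{sides} are its two complementary discs in $S^2$. The boundary of a closed convex set contains the Tits geodesic between any two of its points at distance less than $\pi$. Therefore the intersection of two circles is empty, connected, or a pair of antipodal points.

If $a,b$ are the ends of a line, the union of all lines from $a$ to $b$ is a convex product $B(a,b)=Y\times\R$. Its boundary is the suspension of $\p Y$, with poles $a,b$, and its longitudes are Tits geodesics of length $\pi$. Since $\dim Z\le1$, the space $\p Y$ is totally disconnected. A flat lies in $B(a,b)$ exactly when its circle contains $a$ and $b$, and the circle then consists of two longitudes.

The spaces $Y$ are uniformly hyperbolic. Otherwise some rescaled ultralimit $Y_\omega$ of them is not a tree. Then an asymptotic cone of $X$ contains $Y_\omega\times\R$ and has geometric dimension at least three, so $X$ contains a Euclidean $3$-space by \cite[Theorem C]{Kl}. Thus any two longitudes form a circle. Fix $\delta$ such that flat strips in each $Y$ have width at most $\delta$, and each ideal triangle in $Y$ has a \emph{center}, meaning a point within $\delta$ of all three sides. For a flat $F$ and a closed convex set $E$,
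\begin{equation}\label{e:close}
\p F\subset\p E\quad\text{implies}\quad F\subset N_\delta(E).
\end{equation}
Indeed, $d(\cdot,E)$ is constant on $F$, so $F$ and its projection to $E$ bound a Euclidean slab.

\begin{lemma}\label{l:sides}
Let $\{a,b\}$ and $\{a',b'\}$ be different antipodal pairs of a circle $C$. Let $\lambda$ and $\lambda'$ be longitudes for these pairs that are not contained in $C$. Then their interiors lie on opposite sides of $C$.
\end{lemma}

\begin{proof}
Each meets $C$ only in its endpoints. Suppose $c\in\lambda\cap\lambda'$. The subarc of $\lambda'$ from $c$ to $a'$ has length less than $\pi$, so it lies in $\p B(a,b)$. It joins different longitudes and hence contains $a$ or $b$, which is impossible. So $\lambda$ and $\lambda'$ are disjoint. Their endpoints are linked on $C$, and the lemma follows.
\end{proof}

A \emph{theta} is a union of three distinct longitudes with common poles. Its \emph{faces} are its three complementary discs in $S^2$.

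\begin{lemma}\label{l:theta}
Suppose $x_1,x_2,x_3$ lie in three different faces of a theta $\theta$, and in three different faces of a theta $\theta'$. Then $\theta$ and $\theta'$ have the same poles.
\end{lemma}

\begin{proof}
Suppose not. Let $D_i$ be the closed face of $\theta$ containing $x_i$, let $C_i$ be its boundary, and let $\lambda_i$ be the longitude of $\theta$ not in $C_i$. Use primes for $\theta'$.

We claim that one of $D_i,D_i'$ contains the other. Both contain $x_i$ and miss the other two points, so it suffices to show that one of $C_i,C_i'$ lies in the closure of a side of the other. This is clear unless $C_i\cap C_i'$ is an antipodal pair. By symmetry, we may then assume that this pair is not the pair of poles of $\theta$. By Lemma \ref{l:sides}, both halves of $C_i'$ lie on the side of $C_i$ opposite to $\lambda_i$. This proves the claim.

Two of the three inclusions go the same way, say $D_1\subset D_1'$ and $D_2\subset D_2'$. Then $\lambda_3=D_1\cap D_2\subset\lambda_3'$. Both are geodesics of length $\pi$, so they are equal and have the same endpoints, a contradiction.
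\end{proof}

Call $\{a,b\}$ \emph{singular}, and $B(a,b)$ a \emph{block}, if there are at least three longitudes from $a$ to $b$. A block determines its poles.

\begin{theorem}\label{t:blocks}
The blocks form a locally finite family. The stabilizer $H_B$ of a block $B=Y\times\R$ acts cocompactly on it, and $\p Y$ is a Cantor set. Moreover, $H_B$ has a finite index subgroup $\FF\times\langle z\rangle$, where $z$ has an axis joining the poles and $\FF$ is a nonabelian free group acting geometrically on $Y$.
\end{theorem}

\begin{proof}
Let $Y_0\subset Y$ be the set of centers of ideal triangles. We first show that only finitely many blocks have $Y_0\times\R$ meeting a given compact set. Otherwise there are thetas $\theta_n$, with distinct pairs of poles, whose three circles bound flats meeting a fixed ball. Parametrize these flats by $\R^2$ with vertical lines joining the poles, and pass to a convergent subsequence. The $\theta_n$ then converge uniformly, as parametrized graphs, to a theta $\theta$. Its longitudes are distinct because any two bound a limit flat. Choose a point in each face of $\theta$. By stability of winding numbers, these points lie in different faces of $\theta_n$ for large $n$. This contradicts Lemma \ref{l:theta}.

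It follows that there are finitely many orbits of blocks, and that $H_B$ acts cocompactly on the closure of $Y_0\times\R$. Let $H\le H_B$ be the subgroup, of index at most two, fixing both poles. It acts by isometries on $Y$ and by translations on $\R$.

Partition $\p Y$ into three nonempty clopen sets $U_i$. Take $y_0\in Y_0$ and $h_n\in H$ with $h_n(y_0,n)$ bounded. Along a subsequence the $h_n$ converge as isometries of $Y$, so the sets $h_nU_i$ are eventually independent of $n$. For suitable $m,n$, the element $z=h_m^{-1}h_n$ preserves each $U_i$ and translates $\R$ nontrivially. It preserves the bounded set of centers of triangles with one vertex in each $U_i$. Hence it fixes a point $y_1\in Y$.

Suppose $H$ is not cocompact on $B$. Take longest-possible shortest paths to $Y_0$, of lengths tending to infinity, and translate their feet into a compact set. In the limit we obtain a ray $\rho$ in $Y$ with $d(\rho(s),Y_0)=s$. Its endpoint $\xi$ is isolated in $\p Y$. Indeed, if $\xi_n\to\xi$ with $\xi_n\neq\xi$, and $\xi'\ne\xi$, then centers of the triangles $\xi'\xi\xi_n$ would go to infinity within bounded distance of $\rho$. Since $z$ fixes $y_1$, its powers are equicontinuous on $\p Y$, so some $z^k$ fixes $\xi$. Then $[y_1,\xi)\times\R$ lies in the minimal set of $z^k$. The centralizer of $z^k$ lies in $H$ and acts cocompactly on that minimal set \cite{Ru1}. So $d(\cdot,Y_0)$ is bounded on $[y_1,\xi)$, a contradiction.

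Thus $H$ is cocompact on $B$ and finitely generated, and the blocks are locally finite. For $h\in H$, the elements $z^{-n}hz^n$ all move $(y_1,0)$ by the same distance, so $h$ commutes with a power of $z$. Replacing $z$ by a power, we may assume it is central in $H$. Then $H/\langle z\rangle$ acts geometrically on the fixed set of $z$ in $Y$, which is coarsely dense. This group is hyperbolic, with totally disconnected boundary of at least three points, so it is virtually a nonabelian free group $\FF$. The central extension splits over $\FF$.
\end{proof}

The embedding of $\p B$ in $S^2$ orders its longitudes cyclically. By stability of winding numbers, the order of a triple is locally constant, so it identifies $\p Y$ with a Cantor subset of $S^1$. For the same reason, a point outside $\p B$ determines a cut in this order at which longitudes do not accumulate, that is, a gap of the Cantor set. So the components of $S^2-\p B$ are discs, one for each gap, bounded by the two longitudes at the ends of the gap. We call them the \emph{lunes} of $B$. No longitude bounds two lunes. Note that $H_B$ need not preserve the cyclic order.

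\section{Relative hyperbolicity}\label{s:relhyp}

A \emph{wall} is a circle $C$ that contains the poles of two different blocks $B,B'$. We then call these blocks \emph{adjacent}; they determine $C$. By Lemma \ref{l:sides}, $\p B-C$ lies on one side of $C$, the \emph{$B$-side}, and $\p B'-C$ lies on the other. No third block has its poles on $C$. The $B'$-side is a lune of $B$.

For any circle $C$, let $E_C$ be the union of the flats it bounds. This is a closed convex set, within $\delta$ of each of these flats.

\subsection{Spaces without walls}

We use the theorem of Hindawi, Hruska and Kleiner \cite[Theorem A.0.1 and erratum]{HK}. Suppose $\mathcal E$ is an invariant family of closed convex sets such that every flat is uniformly close to a member, and for each $r$ the sets $N_r(E)\cap N_r(E')$ with $E\ne E'$ have uniformly bounded diameter. Then $G$ is hyperbolic relative to the stabilizers of the members of $\mathcal E$. The limiting argument below goes back to Wise's flat triplane theorem; see \cite{Hr}.

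\begin{proposition}\label{p:nowalls}
If there are no walls, then $G$ is hyperbolic relative to the stabilizers of blocks and some virtually $\Z^2$ subgroups.
\end{proposition}

\begin{proof}
We begin with an observation.
\begin{itemize}
\item[$(*)$] If the ends $c,c'$ of a line lie in the boundary of a block $B$, then every flat whose circle contains $c,c'$ lies in $B$.
\end{itemize}
This is clear if $c,c'$ are the poles. Otherwise they lie on a circle in $\p B$. As it is not a wall, $\{c,c'\}$ is not singular, and this is the only circle through them.

Call a flat \emph{regular} if it lies in no block. We claim that there is $R$ with the following property: if $E$ is a block or a regular flat, and a flat $F$ contains a disc of radius $R$ in $N_1(E)$, then $\p F\subset\p E$.

Suppose $(E_n,F_n)$ is a counterexample for radius $n$. Then $F_n\cap N_{\delta+1}(E_n)$ is a proper convex subset of $F_n$. Slide the disc inside it until it touches the frontier, at a point $x_n$. After translating and passing to a subsequence, $x_n\to x$, $F_n\to F$ and $E_n\to E$. A half-plane of $F$ lies in $N_{\delta+1}(E)$, so $\p F\cap\p E$ contains a semicircle. Since $d(x,E)=\delta+1$, we have $\p F\not\subset\p E$ by \eqref{e:close}. If the $E_n$ are blocks, so is $E$ by local finiteness, contradicting $(*)$. This proves the claim for blocks, and hence shows that limits of regular flats are regular. If the $E_n$ are regular flats, then $E$ is therefore regular. But the ends of the common semicircle form a singular pair, a contradiction.

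Let $\mathcal E$ consist of the blocks and the sets $E_C$ for circles of regular flats. By the claim and Theorem \ref{t:blocks}, it is locally finite. So each such $E_C$ has a cocompact, virtually $\Z^2$ stabilizer. Also, for each $r$ there are finitely many orbits of pairs $E\ne E'$ with $N_r(E)\cap N_r(E')$ nonempty, and each such convex intersection has a cocompact stabilizer. If one is unbounded, it contains a line, and both $E$ and $E'$ contain a flat whose circle passes through the ends of this line. If $E$ is a block, then by $(*)$ the flat in $E'$ lies in $E$; so $E'$ is a block and there is a wall. If neither is a block, the ends are not singular and $E=E'$. Both cases are excluded, so the theorem quoted above applies.
\end{proof}

\subsection{The tree of walls}

\begin{lemma}\label{l:finite}
Any two points $x_1,x_2\in S^2-Z$ are separated by only finitely many walls.
\end{lemma}

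\begin{proof}
The inclusion $Z\to S^2-\{x_1,x_2\}$ extends to a neighborhood of $Z$ in $X\cup Z$. This neighborhood contains the complement of a ball. If a flat misses the ball, its circle is null-homotopic in $S^2-\{x_1,x_2\}$. So both blocks of a separating wall meet the ball, and there are finitely many such blocks.
\end{proof}

From now until the end of Section \ref{s:models}, assume that $G$ is one-ended, so $Z$ is connected.

\begin{lemma}\label{l:intrinsic}
Let $C$ be a wall of a block $B$, and let $g\in G$. If $\xi\in Z$ is on the $B$-side of $C$, then $g\xi$ is on the $gB$-side of $gC$.
\end{lemma}

\begin{proof}
Let $B'$ be the other block of $C$, and let $L$ be the component of $Z-C$ containing $\xi$. If $L$ meets $\p B$, then $gL$ meets $\p(gB)$ and we are done. Otherwise $L$ misses both $\p B$ and $\p B'$, and lies in a lune of $B$ other than the $B'$-side. The closure of this lune meets $C$ only in the poles of $B$. Since $Z$ is a continuum, $\overline L\cap C$ is nonempty, so it contains a pole of $B$. If $gL$ were on the $gB'$-side, the same argument would show that $\overline{gL}\cap gC$ contains only poles of $gB'$, a contradiction.
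\end{proof}

A \emph{cluster} is a component of the graph whose vertices are the blocks and whose edges are the walls. The following statement implies Theorem \ref{t:structure}.

\begin{theorem}\label{t:clusters}
Each cluster is a tree. The group $G$ is hyperbolic relative to the stabilizers of clusters and some virtually $\Z^2$ subgroups.
\end{theorem}

\begin{proof}
If $C\ne C'$ are walls, then $C'-C$ lies on one side of $C$. This is clear unless $C\cap C'$ is an antipodal pair. In that case the pair is singular, and $C,C'$ are walls of a common block, so it is again true. Hence the sides of walls form a nested family under inclusion. By Lemma \ref{l:finite} and nowhere density of $Z$, only finitely many sides lie between two given ones. The sides are therefore the oriented edges of a tree $T$ \cite{Du1}. Inclusions of sides are determined by which side of each wall contains the other walls. So $G$ acts on $T$ by Lemma \ref{l:intrinsic}. Local finiteness of blocks shows that there are finitely many orbits of walls, and that the stabilizer of a wall $C$ is cocompact on $E_C$, hence virtually $\Z^2$.

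The walls of a block $B$, oriented toward their $B$-sides, all end at one vertex $v(B)$. Indeed, a wall lying between two of them would contain the poles of $B$, so it would be a wall of $B$ and would have both on the same side. Adjacent blocks give the two ends of an edge. Hence each cluster with an edge embeds in $T$.

Subdivide $T$ to remove inversions. The convex splitting theorem \cite[Theorem 1.3]{HR} states that if every edge group is cocompact on a closed convex subset of $X$, then so is every vertex group. So each $G_v$ acts geometrically on a convex set $X_v$, with $\p X_v\subset Z$. The space $X_v$ has no walls. Otherwise Theorem \ref{t:blocks} would give subgroups of $G_v$ of the form $\FF\times\Z$ in both $H_B$ and $H_{B'}$, for adjacent blocks $B,B'$ of $X$. Such a subgroup fixes at most one vertex, so $v(B)=v=v(B')$, which is false. Thus Proposition \ref{p:nowalls} applies to $G_v$.

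If $B$ has a wall and $v=v(B)$, then $B\cap X_v$ is a block of $X_v$, and $H_B$ is maximal parabolic in $G_v$. So every edge group is parabolic at both ends. Form the forest whose vertices are the pairs $(v,P)$ with $P$ maximal parabolic in $G_v$, and in which each edge of $T$ joins the two pairs containing its stabilizer. By Bigdely and Wise \cite[Theorem 1.4]{BW}, $G$ is hyperbolic relative to the stabilizers of the components of this forest.

The components that have an edge are the subdivided clusters with at least two blocks. The stabilizer $P$ of any other component is virtually $\Z^2$ or stabilizes a block of some $X_v$. In the second case $P\le H_B$ for a block $B$ of $X$ without walls. Every $H_B$ is virtually $\FF\times\Z$ and hence parabolic in $G$. So $P=H_B$ by maximality, and every block without walls occurs in this way.
\end{proof}

These parabolic subgroups are one-ended. None is hyperbolic relative to proper subgroups. For a cluster, this is because every $H_B$ would be parabolic and adjacent ones have infinite intersection, so they would all lie in a single normal maximal parabolic subgroup.

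\section{Manifold models for parabolic subgroups}\label{s:models}

We use the notation of Section \ref{ss:boundary} for the structure in Theorem \ref{t:clusters}. Fix a parabolic point $q$, and write $P=P_q$ and $\Omega_A=\Omega_{q,A}$. All pieces in this section contain $q$. The components of $Q-q$ are open, so there are finitely many $P$-orbits of these pieces. The stabilizer $P_A$ of $A$ in $P$ acts properly and cocompactly on $A-q$, and so is infinite. We write $g^\pm$ for the ends of an axis of $g$.

\begin{lemma}\label{l:bridge}
If $g\in P_A$ has infinite order, then $g^\pm\in\overline{\Omega_A}$. Suppose also that $g'\in P_{A'}$ has infinite order, where $A'\ne A$. If $\Omega_A$ and $\Omega_{A'}$ lie on the same side of a circle $C\subset\Lambda_q$ containing $g^\pm$ and $g'^\pm$, then $\{g^\pm\}=\{g'^\pm\}$.
\end{lemma}

\begin{proof}
Join a point of $A-q$ to its $g$-translate by a path in $A-q$, and take the union of the $\langle g\rangle$-translates of this path. Its preimage under $\varphi$ is connected. By Lemma \ref{l:shadow}, taking the closure adds exactly $g^\pm$. This gives a continuum in $\Omega_A\cup\{g^\pm\}$ containing $g^\pm$. Different antipodal pairs of $C$ are linked, and disjoint continua in a closed disc cannot contain linked pairs of boundary points.
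\end{proof}

\begin{lemma}\label{l:sink}
Suppose $P$ stabilizes a cluster. For each piece $A$ there is a unique block $B$ in the cluster such that $\Omega_A$ is on the $B$-side of every wall of $B$. The group $P_A$ lies in $H_B$ and is virtually $\Z$ or $\Z^2$.
\end{lemma}

\begin{proof}
Orient each edge of the cluster toward the side containing $\Omega_A$. Since lunes are disjoint, at most one edge points away from each block. The walls along an infinite directed path would all separate $\Omega_A$ from the other side of the first wall. Choose points outside $Z$ in that side and in the component of $S^2-\Lambda_q$ containing $\Omega_A$; this contradicts Lemma \ref{l:finite}. So there is a unique sink $B$. By Lemma \ref{l:intrinsic} it depends equivariantly on $A$, and $P_A\le H_B$.

The set $\Omega_A$ lies in a lune of $B$. Suppose $g=(w,z^n)\in P_A\cap(\FF\times\langle z\rangle)$ with $w\ne1$. Then $g^\pm$ are interior points of the longitudes $w^\pm$. By Lemma \ref{l:bridge}, these longitudes bound the lune. All such $w$ therefore lie in one cyclic subgroup of $\FF$.
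\end{proof}

We say that $A$ \emph{belongs to} this block $B$, and that $A$ is \emph{vertical} if $P_A$ is virtually contained in $\langle z\rangle$. A circle in $\p B$ is \emph{marked} if it is a wall, or if it bounds the lune containing $\Omega_A$ for a nonvertical piece $A$ belonging to $B$. These two cases are exclusive. In the second, the last proof shows that $P_A$ determines the circle. So the marked circles form an $H_B$-invariant set with finitely many orbits. Each corresponds to a pair $w^\pm\subset\p Y=\p\FF$ with $w\in\FF$, and this pair bounds a gap.

\begin{lemma}\label{l:surface}
There is a compact hyperbolic surface $\Sigma_B$ with geodesic boundary and fundamental group $\FF$, such that each marked pair is the pair of ends of a boundary line of $\wt\Sigma_B$. If a vertical piece belongs to $B$, then $\wt\Sigma_B$ also has an unmarked boundary line.
\end{lemma}

\begin{proof}
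Let $w_1,\dots,w_k$ generate the stabilizers of representatives of the $\FF$-orbits of marked pairs. The \emph{decomposition space} $\mathcal D$ is the quotient of $\p\FF$ that collapses each marked pair. We use two facts \cite{Ot,Ca}. A nonabelian free group that is freely indecomposable relative to a collection of words has connected decomposition space. If the decomposition space is homeomorphic to $S^1$, then the words are the boundary classes of a compact surface with that fundamental group.

Take a Grushko decomposition of $\FF$ relative to the $w_i$. If all factors are cyclic, then conjugates of the $w_i$ form part of a basis. Let $\Sigma_B$ be a planar surface with one boundary component for each basis element and one more, which is unmarked.

Otherwise the boundary of a noncyclic factor maps onto a nondegenerate continuum in $\mathcal D$. Now $\mathcal D$ is a closed subset of the copy of $S^1$ obtained by collapsing the marked gaps. So some point of $\mathcal D$ has an open interval as a neighborhood. By minimality of the $\FF$-action, every point does. Hence $\mathcal D$ is all of this $S^1$, every gap is marked, and $\Sigma_B$ exists. A vertical piece belonging to $B$ would now share its lune with a nonvertical piece, contrary to Lemma \ref{l:bridge}.
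\end{proof}

For either type of $P$, each $P_A$ has a finite index subgroup $L_A\cong\Z^k$ with $k\in\{1,2\}$. It acts as a lattice of translations on a line or flat $E_A$. We choose $E_A$ in the block to which $A$ belongs, or in a fixed $P$-invariant flat if $P$ is virtually $\Z^2$. Choose also a continuous $L_A$-equivariant map $u_A\colon A-q\to E_A$. Make these choices for orbit representatives and transport them by elements of $P$. Then the $u_A$ are uniformly close to $\tau_q$, and the indexed family $\{E_A\}$ is locally finite.

\begin{proposition}\label{p:model}
There is a uniformly contractible $3$-manifold $M$ with a proper geodesic metric, and a quasi-isometric embedding $m\colon M\to X$ with image at finite Hausdorff distance from $Px_0$. There are open embeddings
\[
j_A\colon E_A\times\R^{2-\dim E_A}\to\partial M
\]
with disjoint images, such that the maps $mj_A$ are uniformly close to the projections onto $E_A$.
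\end{proposition}

\begin{proof}
If $P$ is virtually $\Z^2$, with invariant flat $F$, let $M=F\times[0,1]$. Assign its two boundary planes to the two sides of $\p F$.

Suppose $P$ stabilizes a cluster. For each of its blocks put $M_B=\wt\Sigma_B\times\R$, with an $(\FF\times\langle z\rangle)$-equivariant quasi-isometry $m_B\colon M_B\to B$. Again we choose these for orbit representatives and transport them, so all constants are uniform. For each marked circle $C$ fix a flat $F_C$ that it bounds. On the corresponding boundary plane of $M_B$, the map $m_B$ is $\Z^2$-equivariant. It is therefore uniformly close to a uniformly bilipschitz affine map onto $F_C$. For each wall, use these affine maps to glue the two corresponding planes. This gives $M$, with its path metric, and a coarsely Lipschitz map $m$. Assign each remaining marked plane to its lune.

Let $x\in B$ and $x'\in B'$ lie in blocks of the cluster, with $d(x,x')\le r$. Modulo $P$, these points lie in a compact set and there are finitely many possibilities for $(B,B')$. So they are joined by a path that passes from block to block through the flats $F_C$, whose length and number of passages are bounded in terms of $r$. The corresponding points of $M$ are thus a bounded distance apart. Since $P$ is undistorted, $m$ is a quasi-isometric embedding.

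A ball of given radius in $M$ meets boundedly many $M_B$, each in a set of bounded diameter. Working inward along the tree, deform the part in each $M_B$ along geodesics to its nearest point projection on the plane facing the center. Then contract inside the central $M_B$. Thus $M$ is uniformly contractible.

It remains to define $j_A$. Consider a side or lune to which a boundary plane has been assigned. By Lemma \ref{l:bridge}, the pieces with $\Omega_A$ in it are either a single piece with $E_A$ a flat, or a family for which the $E_A$ are parallel lines. In the first case let $j_A$ be the affine map onto that plane. In the second, the $E_A$ correspond to a locally finite family of parallel lines in the plane. Move them by less than $1$ to make them distinct, and let the $j_A$ parametrize disjoint open strips of width at most $1$ about them.

Only vertical pieces remain. If one belongs to $B$, then the unmarked boundary lines are coarsely dense in $\wt\Sigma_B$ by Lemma \ref{l:surface}. So each such $E_A$ is uniformly close to the image of an affinely parametrized vertical line in an unmarked plane of $M_B$. Use disjoint strips as before.
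\end{proof}

\section{Invariance of planarity}\label{s:invariance}

\subsection{Two topological lemmas}

The first lemma straightens a piece near a parabolic point. Hruska and Walsh \cite{HW} study parabolic actions on planar continua in greater generality. Here we need a bound that is independent of the embedding.

\begin{lemma}\label{l:coordinates}
Let $A$ be a Peano continuum without cut points, let $q\in A$, and let $k\in\{1,2\}$. Suppose a lattice in $\R^k$ acts properly and cocompactly on $A-q$, and $u\colon A-q\to\R^k$ is continuous and equivariant. There is a constant $c$ such that, for every embedding $A\subset S^2$, some homeomorphism $\psi\colon S^2-q\to\R^k\times\R^{2-k}$ has first component within $c$ of $u$ on $A-q$.
\end{lemma}

\begin{proof}
The set $A-q$ is connected, locally path connected, and closed in the plane $\Pi=S^2-q$. The map $u$ is proper. Put $\epsilon=1/100$. By cocompactness, after rescaling $\R^k$ we may assume that $u$ has $\epsilon$-dense image, and that any $x,y\in A-q$ are joined by a path whose image is $\epsilon$-close to the linear path from $u(x)$ to $u(y)$. The rescaling does not depend on the embedding.

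Suppose $k=1$. Choose a smooth function $v\colon\Pi\to\R$, within $\epsilon$ of $u$ on $A-q$, for which the integers are regular values. For $j\in\Z$, the sets $\{u\le j-\frac12\}$ and $\{u\ge j+\frac12\}$ lie in unbounded connected sets on which $v<j$ and $v>j$, respectively. Some component $\lambda_j$ of $v^{-1}(j)$ separates them, and it must be a properly embedded line. It meets $A-q$, and only at points with $|u-j|\le\epsilon$. Hence $\lambda_j$ separates $\lambda_{j-1}$ from $\lambda_{j+1}$. These lines are disjoint and locally finite, so the Schoenflies theorem gives $\psi$ with $\psi(\lambda_j)=\{j\}\times\R$. A point with $|u-j|\le\frac12$ lies between $\lambda_{j-1}$ and $\lambda_{j+1}$, which gives the bound.

Suppose $k=2$. Let $\Gamma\subset\R^2$ be the $1$-skeleton of the regular hexagonal tiling with unit edges. Choose a point of $A-q$ within $\epsilon$ of each vertex, as measured by $u$. Join these points by paths as above, one for each edge, and erase loops to get arcs. Two arcs can meet only near a common vertex. At each vertex take short initial segments of the three arcs containing all their intersections, and replace their union by a minimal tree in it that spans their three far endpoints. This gives a proper embedding $\iota\colon\Gamma\to A-q$ with $u\iota$ within $1$ of the inclusion.

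The complement of a hexagon in $\Gamma$ is connected and unbounded, so the disc in $\Pi$ bounded by the image of the hexagon contains no other point of $\iota(\Gamma)$. Extending over these discs gives a proper injection $\R^2\to\Pi$, which is a homeomorphism by invariance of domain. Let $\psi$ be its inverse. Any $x\in A-q$ is joined to $\iota(\Gamma)$ by a path in $A-q$ of uniformly bounded $u$-diameter. The first point of this path in $\iota(\Gamma)$ lies on the boundary of a tile containing $x$. This bounds $|\psi(x)-u(x)|$.
\end{proof}

The second lemma adapts an argument of Bestvina and Mess \cite{BM,Be}. Recall that boundaries of CAT(0) groups are finite dimensional \cite{Swe}.

\begin{lemma}\label{l:sphere}
Let $X'$ be a proper CAT(0) space with finite dimensional boundary. Let $M$ be a uniformly contractible $3$-manifold with a proper geodesic metric, and $m\colon M\to X'$ a quasi-isometric embedding with quasiconvex image. Compactify $M$ by the limit set $\Lambda$ of $m(M)$, so that $x_n\to\xi\in\Lambda$ when $m(x_n)\to\xi$. Then $\partial M\cup\Lambda$ is a $2$-sphere.
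\end{lemma}

\begin{proof}
We may assume $m$ is continuous. Write $\overline M=M\cup\Lambda$, $S=\partial M\cup\Lambda$ and $M^\circ=\overline M-S$. We claim that every neighborhood $U$ of a point $s\in S$ contains a neighborhood $V$ such that singular spheres of a given dimension in $V\cap M^\circ$ contract in $U\cap M^\circ$.

This is clear if $s\in\partial M$. Otherwise let $\rho$ be a ray from a point of $m(M)$ to $s$. For large $r$, choose $V$ so that the geodesics from $\rho(0)$ to $m(V\cap M)$ pass within $1$ of $\rho(r)$. Cone the image of a sphere in $V\cap M$ geodesically to $\rho(r)$. By quasiconvexity the cone stays uniformly near $m(M)$. By uniform contractibility it lifts, simplex by simplex and with bounded error, to a contraction of the sphere in $M$. The cone lies within $1$ of the parts of those geodesics beyond time $r-1$, so the contraction lies in $U$ if $r$ is large. A collar pushes it off $\partial M$. This proves the claim.

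The claim is the local hypothesis of \cite[Proposition 2.1]{BM}, which shows that the finite dimensional compactum $\overline M$ is an ANR and that $S$ is a Z-set in it. In particular, $\overline M$ is contractible and its local homology vanishes at points of $S$. Using rational Borel--Moore homology and taking limits over open sets $U\ni s$, the long exact sequence and Poincar\'e duality give
\begin{equation}\label{e:local}
\varinjlim H_k^{BM}(U\cap S)\cong\varinjlim H^{BM}_{k+1}(U\cap M^\circ)\cong\varinjlim H^{2-k}(U\cap M^\circ).
\end{equation}
By the claim, this is $\QQ$ for $k=2$ and zero otherwise. The fundamental class of $M^\circ$ gives a generator at every $s$. So $S$ is a rational homology $2$-manifold, and hence a surface \cite[V.16.32]{Bre}. Since $\wt H^k(S)\cong H_c^{k+1}(M^\circ)$, it is a sphere.
\end{proof}

\subsection{One-ended groups}

\begin{proof}[Proof of Theorem \ref{t:main} when $G$ is one-ended]
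First suppose $Z=\p X$ is a proper subset of $S^2$. Give $G$ the relatively hyperbolic structure of Theorem \ref{t:clusters}, and let $f\colon X\to X'$ be a quasi-isometry.

If $G=G'$, take $f$ coarsely equivariant and use the same structure on $X'$. In general, the parabolic subgroups of $G$ are not hyperbolic relative to proper subgroups. So $G'$ has a relatively hyperbolic structure for which $f$ matches peripheral cosets up to uniformly bounded Hausdorff distance \cite[Theorems 4.1 and 4.8]{BDM}. Such a map extends to a quasi-isometry of cusped spaces that respects horoballs \cite{Gr,HH}. It thus identifies the two Bowditch boundaries and their parabolic points. Use primes for the objects of Section \ref{ss:boundary} defined by $X'$. Up to bounded error, $\tau_q(y)$ is the projection of $y$ to the horoball at $q$ in the cusped space. Hence $\tau_q'$ is at bounded distance from $f\tau_q$.

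The sets $\Lambda_q$, together with single points, form an upper semicontinuous decomposition of $S^2$ into continua, and the quotient contains $Q$. By Moore's theorem on monotone images of the sphere \cite[Chapter IX]{Wh}, every nondegenerate subcontinuum of this quotient without cut points lies in a $2$-sphere. So each piece $A$ embeds in a sphere $S_A$.

Fix $q$, and take $M$, $m$ and $j_A$ from Proposition \ref{p:model}. The image of $fm$ is at finite Hausdorff distance from an orbit of $P_q'$, so it is quasiconvex by (R3). By Lemma \ref{l:sphere}, $S_q=\partial M\cup\Lambda_q'$ is a sphere. Apply Lemma \ref{l:coordinates} to $u_A$ and compose with $j_A$. This gives open embeddings $\psi_{q,A}\colon S_A-q\to S_q$ with disjoint images, all missing $\Lambda'_q$.

There are finitely many $P_q$-orbits of pieces at $q$, and the constant in Lemma \ref{l:coordinates} does not depend on the embedding. So $m\psi_{q,A}$ is close to $\tau_q$ on $A-q$, uniformly in $A$. Hence $fm\psi_{q,A}$ is uniformly close to $\tau_q'$. By the definitions of the two topologies, the $\psi_{q,A}$ and the identity of $\Lambda_q'$ together embed $Z_q'$ in $S_q$. Lemma \ref{l:criterion}, with $K=\p X'$, shows that $\p X'$ is planar.

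Now suppose $Z=S^2$. For torsion-free groups this case is due to Bestvina \cite{Be}; here is his argument in the form we need. The spaces $X$ and $X'$ are properly homotopy equivalent, and $G'$ acts geometrically on a contractible simplicial complex $K$ \cite{On}. So $H_c^*(K;\Z)$ is $\Z$, concentrated in degree three. Passing to index two, assume $G'$ acts trivially on it. Then $C_*(K;\QQ)$ and $C_c^{3-*}(K;\QQ)$ are finite complexes of finitely generated projective $\QQ G'$-modules with homology $\QQ$ in degree zero. They are therefore equivariantly chain homotopy equivalent.

The chain maps and homotopies have bounded displacement. So they extend to infinite chains and cochains, and pass to germs at each point of $\p X'$. This supplies the second isomorphism in \eqref{e:local}, with $K$ in place of $M^\circ$. The rest of the proof of Lemma \ref{l:sphere} applies to $K\cup\p X'$ unchanged, and $\p X'$ is a sphere.
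\end{proof}

\subsection{The general case}

\begin{lemma}\label{l:components}
Let $K$ be a compact metric space with only finitely many components of diameter greater than $\epsilon$, for each $\epsilon>0$. If each component embeds in $\R^2$ as a nowhere dense set, then $K$ embeds in $\R^2$.
\end{lemma}

\begin{proof}
We describe a step of level $n$, applied to a nonempty clopen set $U$ and a round disc $\Delta$. Choose a component $L$ of $U$ of maximal diameter, and a nowhere dense embedding $\iota$ of $L$ in the interior of $\Delta$. Write $U-L$ as a countable disjoint union of clopen sets $V_j$. Partition each $V_j$ into finitely many clopen sets, each within $2^{-n}/j$ of a component of $V_j$. Call the resulting sets $U_i$. If there are infinitely many, their diameters and their distances to $L$ tend to zero. Let $x_i\in L$ be nearest to $U_i$. Inductively choose disjoint closed discs $\Delta_i\subset\Delta-\iota(L)$, within $1/i$ of $\iota(x_i)$ and of at most half the diameter of $\Delta$.

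Start with $U=K$, and apply the step of the next level to each $(U_i,\Delta_i)$. At level $n$, map each component chosen so far by its embedding, and each remaining clopen set to the center of its disc. These maps are continuous and converge uniformly. Along a nested sequence of the clopen sets the chosen components are distinct, so their diameters, and hence those of the clopen sets, tend to zero. The limit is therefore injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume $\p X\ne S^2$. Then both boundaries have dimension at most one \cite{GO}. By accessibility \cite{Du2}, $G$ and $G'$ split over finite groups with finite or one-ended vertex groups. Each one-ended vertex group of $G'$ is quasi-isometric to one of $G$ \cite{PW}. All these groups act geometrically on convex subspaces \cite[Theorem 1.3]{HR}. By the one-ended case, the limit sets in $\p X'$ of the one-ended vertex groups are planar. Having dimension one, they embed in $\R^2$ as nowhere dense sets.

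The group $G'$ is hyperbolic relative to its one-ended vertex groups, with totally disconnected Bowditch boundary. By (R1), the translates of these limit sets are the nondegenerate components of $\p X'$. By (R3), the rays from the basepoint to one such component pass uniformly close to the nearest orbit point of the corresponding coset. Only finitely many cosets meet any ball, so the diameters of the components tend to zero. Lemma \ref{l:components} completes the proof.
\end{proof}

\end{document}
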